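\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\PSpace}{\textup{\textsc{PSpace}}}
\newcommand{\ExpSpace}{\textup{\textsc{ExpSpace}}}
\newcommand{\lang}{\mathcal L}
\newcommand{\Lg}{\boldsymbol L}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\TM}{\boldsymbol M}
\newcommand{\x}{\boldsymbol x}
\newcommand{\q}{\boldsymbol q}
\newcommand{\TO}{\mathcal O}
\newcommand{\Abox}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nxt}{{\scriptstyle\bigcirc}}
\newcommand{\bh}{\mathsf b}
\newcommand{\LTLbool}{\LTL_{\textit{bool}}^{\Box\bigcirc}}
\newcommand{\LTLhorn}{\LTL_{\textit{horn}}^{\bigcirc}}

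\title{Deciding FO-definability and FO-rewritability:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurucz, Ryzhikov, Savateev and Zakharyaschev proved that definability of a
regular language in each of $\FO(<)$, $\FO(<,\equiv)$ and $\FO(<,\MOD)$ is
\PSpace-complete, with hardness for minimal DFAs and membership for two-way
NFAs. They also proved that rewritability of ontology-mediated queries in
linear temporal logic into these logics is \ExpSpace-complete. We give shorter
proofs of both results. The original argument depends on a solvability
criterion descending from Thompson's work on N-groups and on the subgroup
structure of $\mathrm{PSL}_2(p)$. Ours needs only the derived series, the
subgroups of $S_5$, and the fact that two tokens which exchange places in a
row must cross an odd number of times.
\end{abstract}

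\section{Introduction}

\paragraph{\em Motivation.}
A query over temporal data that is mediated by an ontology can be handed to an
ordinary database system if it can be rewritten as a first-order formula.
Whether this is possible depends on the built-in predicates and quantifiers
available. For example, under the axiom $A\to\nxt_F\nxt_F A$ of linear
temporal logic \LTL, the query $A\land B$ asks whether the data contain an $A$
and, an even number of steps later, a $B$. This cannot be said with the order
alone, but it can be said with a parity predicate. Temporal data instances are
words, and those with a positive answer form a regular language. So
rewritability is a question about logical definability of regular languages.

\paragraph{\em Problems and related work.}
Let $\lang$ be one of $\FO(<)$, $\FO(<,\equiv)$ and $\FO(<,\MOD)$. Whether a
regular language is $\lang$-definable is determined by the groups in its
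syntactic monoid (Theorem~\ref{thm:known} below). For $\FO(<)$ and DFAs,
\citet{Stern} showed that the problem is in \PSpace, and \citet{ChoHuynh}
showed that it is \PSpace-hard; see also \citet{Bernatsky}. The other two
logics were settled by \citet{KRSZ21,KRSZ22}, who went on to prove
\ExpSpace-completeness of $\lang$-rewritability for \LTL{} ontology-mediated
queries (OMQs). Theirs are the only earlier proofs of these results that we
know of.

Those proofs begin by translating the algebraic conditions into patterns in a
DFA. For $\FO(<,\MOD)$, this uses the criterion of \citet{KaplanLevy}, which
builds on \citet{Thompson}. The \PSpace{} lower bound places the automata of
\citet{Kozen} along an action of $\mathrm{PSL}_2(p)$, with $p$ taken from
residue classes for which all proper subgroups are solvable. The \ExpSpace{}
lower bound then encodes these automata, including inversion modulo $p$, in an
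ontology.

\paragraph{\em Our contribution.}
We reprove the two main results of \citet[Theorems~8, 15 and~16]{KRSZ22} in
full, as Theorems~\ref{thm:hard}, \ref{thm:upper} and~\ref{thm:omq}. Their
further results on linear, Krom and core fragments are not treated here. There
are three simplifications.
\begin{itemize}
\item The lower bound needs only an unsolvable permutation group whose
unsolvable subgroups are all transitive. We obtain one by counting crossings in
$S_5$ modulo a power of~$2$. The group permutes the tape cells of a Turing
machine, and one argument covers all three logics.
\item The upper bound computes the derived series directly in the syntactic
monoid. No pattern criteria are needed, nor any characterisation of unsolvable
groups beyond the definition.
\item The \ExpSpace{} lower bound reuses the same automaton as a black box,
given by a Boolean circuit. It also does not require finding a prime of
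exponential magnitude. The original reduction writes such a prime into the
ontology, and we know of no deterministic polynomial-time way to produce one
\citep[cf.][]{TCH}.
\end{itemize}

Several ingredients are borrowed. The cycle of prime length is due to
\citet{ChoHuynh}. Replacing it by an unsolvable group, adding an identity
letter to handle $\FO(<,\equiv)$, and storing the state of a large DFA in a
Horn ontology are ideas of \citet{KRSZ22}. Hardness via many automata of
constant size appears in \citet{BKMS} and \citet{FSTW}. Our group is a finite
quotient of the braid group quotient $B_5/[P_5,P_5]$, and our parity argument
is a finite version of the fact that the latter has no elements of order~$2$
\citep{GGO}. Searching an implicitly represented monoid in polynomial space is
a standard technique: see \citet{BrandlSimon}, who test whether all of its
groups are abelian, and more recently \citet{GollerManuel} and \citet{ALP}.

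\paragraph{\em Structure.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:char}
puts the known algebraic characterisations in a convenient form.
Sections~\ref{sec:hard} and~\ref{sec:upper} contain the two \PSpace{} bounds,
and Section~\ref{sec:omq} deals with OMQs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\em Logics and ontology-mediated queries.}
A word is viewed as a structure on its positions $0,1,\dots$ with the order $<$
and a unary predicate for each letter. $\FO(<)$ is first-order logic over such
structures. $\FO(<,\equiv)$ adds the predicates $z\equiv0\pmod m$, and
$\FO(<,\MOD)$ adds quantifiers saying that the number of witnesses is divisible
by $m$, for all $m>1$. Throughout, $\lang$ is any of these three logics.

\LTL-formulas are built from atoms using the Booleans and the strict future and
past operators $\nxt_F,\Box_F,\Diamond_F,\nxt_P,\Box_P,\Diamond_P$. They are
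interpreted over $(\Z,<)$. An \emph{$\LTLbool$ ontology} $\TO$ is a finite set
of axioms
\[
C_1\land\dots\land C_k\to C_{k+1}\lor\dots\lor C_{k+m},
\]
where each $C_i$ is an atom, possibly prefixed by $\nxt$- and $\Box$-operators.
In a model of $\TO$, the axioms hold at every point. We call $\TO$ an
\emph{$\LTLhorn$ ontology} if always $m\le1$ and no $\Box$ occurs. For a finite
set $\Xi$ of atoms, a \emph{$\Xi$-ABox} $\Abox$ is a word $a_0\dots a_l$ over
$2^\Xi$, possibly empty. Its models make the atoms of $a_i$ true at $i$. We
view $\Abox$ as a structure on $\{0,\dots,l\}$ with $<$ and a unary predicate
for each atom in $\Xi$.

An \emph{OMQ} is a pair $\q=(\TO,\varkappa)$ with an \LTL-formula $\varkappa$.
It is an \emph{OMAQ} if $\varkappa$ is an atom. The \emph{Boolean} OMQ $\q$ has
answer `yes' over $\Abox$ if $\varkappa$ holds somewhere in every model of
$\TO$ and $\Abox$. A position $i$ of $\Abox$ is an answer to the
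\emph{specific} OMQ $\q(x)$ if $\varkappa$ holds at $i$ in every such model.
The OMQ is \emph{$\lang$-rewritable over $\Xi$-ABoxes} if an $\lang$-sentence
(respectively, an $\lang$-formula with one free variable) gives its answers
over every $\Xi$-ABox.

\paragraph{\em Monoids and groups.}
Maps act on the right. A \emph{group in} a finite monoid $M$ is a subsemigroup
that is a group. Its identity $e$ can be any idempotent of $M$, and it is
contained in the group
\[
G_e=\{g\in M\mid eg=ge=g \text{ and } gh=hg=e\text{ for some }h\in M\}.
\]
The \emph{derived series} of a group $G$ starts with $G^{(0)}=G$, and
$G^{(i+1)}$ is generated by the commutators of elements of $G^{(i)}$. The group
is \emph{solvable} if the series reaches the trivial group.

Let $G$ be a group of partial maps on a finite set, with identity $e$, and let
$Y$ be the set of fixed points of $e$. As $g=ege$ and $gg^{-1}=e$,
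\begin{equation}\label{eq:perm}
\text{every $g\in G$ permutes $Y$ and is determined by its restriction to $Y$.}
\end{equation}

\paragraph{\em Automata and languages.}
A \emph{2NFA} is a nondeterministic finite automaton whose head can move left,
move right or stay put. It starts on the first letter and accepts by leaving
the word on the right in an accepting state. DFAs and NFAs are special cases.
The language of $\A$ is $\Lg(\A)$. The \emph{syntactic morphism}
$\eta\colon\Sigma^*\to M(\Lg)$ of $\Lg\subseteq\Sigma^*$ identifies two words
if exchanging them in any context preserves membership in $\Lg$. The
\emph{syntactic monoid} $M(\Lg)$ is the transition monoid of the minimal DFA
for $\Lg$.

A \emph{partial automaton} $\B$ is a nonempty finite set of states with a
partial map $\delta_a$ on it for each letter $a$. The maps $\delta_w$, for all
words $w$, form a monoid $M(\B)$. We write $yw$ for the image of a state $y$
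under $\delta_w$.

\section{Characterising definability}\label{sec:char}

We rely, as \citet{KRSZ22} do, on the following classical results of
\citet{Schutz}, \citet{McNP}, \citet{BCST} and \citet{STT}; see also
\citet{Straubing}.

\begin{theorem}\label{thm:known}
A regular language $\Lg\subseteq\Sigma^*$ is
\begin{itemize}
\item[$(i)$] $\FO(<)$-definable iff all groups in $M(\Lg)$ are trivial;
\item[$(ii)$] $\FO(<,\equiv)$-definable iff no set $\eta(\Sigma^t)$ contains a
nontrivial group;
\item[$(iii)$] $\FO(<,\MOD)$-definable iff all groups in $M(\Lg)$ are solvable.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:crit}
Let $|M(\Lg)|\le2^s$. Then $\Lg$ is not $\lang$-definable iff there are an
idempotent $e\in M(\Lg)$ and an element $g\in G_e\setminus\{e\}$ that satisfy
\begin{itemize}
\item[$(i)$] no further condition, if $\lang=\FO(<)$;
\item[$(ii)$] $g=\eta(u)$ and $e=\eta(v)$ for some words with $|u|=|v|$, if
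$\lang=\FO(<,\equiv)$;
\item[$(iii)$] $g\in G_e^{(s)}$, if $\lang=\FO(<,\MOD)$.
\end{itemize}
\end{lemma}
\begin{proof}
Case $(i)$ and the `only if' part of $(ii)$ are immediate from
Theorem~\ref{thm:known}. For the `if' part of $(ii)$, let $r$ be the order of
$g$. Then $g^i=\eta(u^iv^{r-i})$ for $1\le i\le r$, so $\eta(\Sigma^{r|u|})$
contains the group generated by $g$. For $(iii)$, each proper step of a derived
series at least halves the order. Hence $G_e$ is solvable iff $G_e^{(s)}$ is
trivial.
\end{proof}

Call a finite group \emph{bad} if it is nontrivial, when $\lang$ is $\FO(<)$ or
$\FO(<,\equiv)$, and if it is unsolvable, when $\lang$ is $\FO(<,\MOD)$. In
either case, a group with a bad homomorphic image is bad. If $\eta$ maps some
letter to the identity of $M(\Lg)$, we can pad words with it, and so the
condition in $(ii)$ always holds. Thus,
\begin{equation}\label{eq:neutral}
\text{given such a letter, $\Lg$ is $\lang$-definable iff $M(\Lg)$ contains no
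bad group.}
\end{equation}

\section{Definability for minimal DFAs: \PSpace-hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
It is \PSpace-hard to decide whether the language of a given minimal DFA is
$\lang$-definable.
\end{theorem}

We first construct a permutation group, then let it act on the tape of a Turing
machine, and finally turn the result into a minimal DFA. Call a set $\Pi$ of
permutations of an $n$-element set \emph{suitable} if the group it generates is
bad and all bad subgroups of this group are transitive. When `bad' means
`nontrivial', a single $n$-cycle is suitable for any prime $n$.

Now let `bad' mean `unsolvable', and let $m$ be a power of $2$. Take the $10m$
points $(P,c)$, where $P$ is a two-element subset of $\{1,\dots,5\}$ and
$c\in\Z_m$. For $1\le t\le4$, let $\tau_t$ be the transposition $(t\ \,t{+}1)$,
and define a permutation $\gamma_t$ by
\[
(P,c)\gamma_t=\begin{cases}
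(P,\,c+1)&\text{if }P=\{t,t+1\},\\
(P\tau_t,\,c)&\text{otherwise.}
\end{cases}
\]
Thus, $P$ holds the positions of two tokens in a row of five places, and $c$
counts their crossings.

\begin{lemma}\label{lem:group}
The set $\{\gamma_1,\dots,\gamma_4\}$ is suitable.
\end{lemma}
\begin{proof}
Let $K$ be the group it generates. Since $S_5$ acts faithfully on two-element
sets, $\gamma_t\mapsto\tau_t$ extends to a homomorphism $\pi$ from $K$ onto
$S_5$. So $K$ is unsolvable. An element of the kernel of $\pi$ fixes each $P$
and adds to $c$ a number depending only on $P$, so the kernel is abelian.

Let $H$ be an unsolvable subgroup of $K$. Then $\pi(H)$ is unsolvable. As all
groups of order less than $60$ are solvable, $\pi(H)$ is $A_5$ or $S_5$. Choose
$g\in H$ with $\pi(g)=(1\,2)(3\,4)$, write it as a product of the $\gamma_t$,
and follow the tokens that start at $1$ and $2$. A factor $\gamma_t$ reverses
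their order exactly when they occupy $t$ and $t+1$, that is, exactly when it
increments $c$. The tokens end up exchanged, so there is an odd $d$ with
$(\{1,2\},c)g=(\{1,2\},c+d)$ for all $c$. As $d$ generates $\Z_m$, all the
points $(\{1,2\},c)$ lie in one orbit of $H$. As $A_5$ is transitive on
two-element sets, $H$ is transitive.
\end{proof}

Fix a deterministic one-tape Turing machine $\TM$ and an input $\x$ on which it
uses only the first $N$ cells, where $N>|\x|$ and $N\ge2$. We assume that $\TM$
moves its head at every step, and that it accepts only with a blank tape and
the head on the first cell. Take any $n\ge N$ and a suitable set $\Pi$ of
permutations of $\{1,\dots,n\}$, and let $K$ be the group generated by $\Pi$.

Configurations are written as words in $D^n$, where $D$ consists of the tape
symbols and the pairs of a control state and a tape symbol. A step of $\TM$
rewrites two adjacent cells by one of a fixed finite set of \emph{rules}
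$ab\to cd$. So $\TM$ accepts $\x$ iff the rules can rewrite the initial
configuration $\alpha\in D^n$ into the accepting configuration $\beta\in D^n$.

Define a partial automaton $\B_n$ with the states $(i,a)$, for $1\le i\le n$
and $a\in D$. We say that $(i,a)$ lies \emph{in cell $i$}. There are two kinds
of letters.
\begin{itemize}
\item An \emph{instruction} $(i,\,ab\to cd)$, for $i<n$ and a rule $ab\to cd$,
sends $(i,a)$ to $(i,c)$ and $(i+1,b)$ to $(i+1,d)$. It is undefined on the
other states in these two cells and fixes all states in the other cells.
\item A \emph{restart} $\gamma\in\Pi$ sends $(i,\beta_i)$ to
$(i\gamma,\alpha_{i\gamma})$, for each $i$, and is undefined elsewhere.
\end{itemize}
We identify $\xi\in D^n$ with the set of states $\{(i,\xi_i)\mid 1\le i\le n\}$.
An instruction is defined on all of $\xi$ iff its rule applies to $\xi$ at $i$,
and then it performs the rewriting. A restart is defined on all of $\xi$ iff
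$\xi=\beta$, and then it yields $\alpha$.

In any given cell, a letter either fixes all states or is defined on just one,
and restarts are always of the second type. By considering the first letter of
the second type in a word, we obtain:
\begin{equation}\label{eq:cell}
\parbox{0.86\textwidth}{in each cell, a word either fixes all states or is
defined on at most one state; the latter holds in every cell if the word
contains a restart.}
\end{equation}

\begin{lemma}\label{lem:main}
$M(\B_n)$ contains a bad group iff $\TM$ accepts $\x$.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Let $w$ be the word of instructions that rewrites $\alpha$ into
$\beta$. For $\gamma\in\Pi$, the word $w\gamma$ sends each $(i,\alpha_i)$ to
$(i\gamma,\alpha_{i\gamma})$ and, by~\eqref{eq:cell}, is undefined elsewhere.
So the maps $\delta_{w\gamma}$ generate a copy of $K$, which is bad.

$(\Rightarrow)$ Let $G$ be a bad group in $M(\B_n)$, and let $Y$ be as
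in~\eqref{eq:perm}. As $G$ is nontrivial, there are $\delta_u\in G$ and
$y\in Y$ with $yu\ne y$. The word $u$ contains a restart. Otherwise, $y$ and
$yu$ would be distinct states in the same cell, $u$ would be defined on both,
and it would move one of them, contrary to~\eqref{eq:cell}. Since $u$ is
defined on all of $Y$, it now follows from~\eqref{eq:cell} that $Y$ has at most
one state in each cell.

For a word $v$, let $h(v)\in K$ be the product of its restarts. Wherever it is
defined, $v$ takes cell $i$ to cell $i\,h(v)$. The set
$H=\{h(v)\mid\delta_v\in G\}$ is closed under products, and so is a subgroup of
$K$. If $\delta_v\in G$, then $h(v)$ determines the action of $v$ on $Y$,
because a state of $Y$ is determined by its cell. By~\eqref{eq:perm},
$h(v)\mapsto\delta_v$ is therefore a homomorphism from $H$ onto $G$. Hence $H$
is bad, and so transitive. The set of cells that meet $Y$ is nonempty and
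invariant under $H$. Thus, $Y$ has exactly one state in every cell.

Write $uu=u_1\gamma w\gamma'u_2$, where $\gamma,\gamma'$ are restarts and $w$
consists of instructions. This word is defined on all of $Y$, and each of its
prefixes maps $Y$ to a set with one state in every cell. So $u_1\gamma$ maps
$Y$ to $\alpha$, and $w$ maps $\alpha$ to a set on which $\gamma'$ is defined,
that is, to $\beta$. Therefore, $\TM$ accepts $\x$.
\end{proof}

Given any partial automaton $\B$, we define a DFA $\B^+$ as follows. Add a new
state $q_0$, which is initial and the only accepting one. Add a letter $\iota$
that fixes every state. For any states $p,q$, including $q_0$, add a letter
$[p,q]$ that sends $p$ to $q$ and is undefined elsewhere. Finally, direct all
undefined transitions to a new sink.

\begin{lemma}\label{lem:dfa}
$\B^+$ is minimal, and $\Lg(\B^+)$ is $\lang$-definable iff $M(\B)$ contains no
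bad group.
\end{lemma}
\begin{proof}
Every non-sink state $q$ is reached by $[q_0,q]$, and the sink is reached by
$[q,q]$ with $q\ne q_0$. The letter $[p,q_0]$ is accepted from $p$ and from no
other state. So $\B^+$ is minimal.

Read the sink as `undefined'. Then $M(\Lg(\B^+))$ consists of the identity map,
the maps $\delta_w\in M(\B)$ with $w\ne\varepsilon$, and maps with at most one
state in their image. By~\eqref{eq:perm}, a nontrivial group contains no map of
the last kind. It is also generated, as a semigroup, by its non-idempotent
elements. So the nontrivial groups in $M(\Lg(\B^+))$, like those in $M(\B)$,
are exactly the nontrivial groups in $\{\delta_w\in M(\B)\mid
w\ne\varepsilon\}$. It remains to apply~\eqref{eq:neutral} with the letter
$\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\TM$ decide a \PSpace-complete problem, with $N$ polynomial in $|\x|$. For
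$\FO(<)$ and $\FO(<,\equiv)$, take a prime $n\in[N,2N]$, which exists by
Bertrand's postulate, and an $n$-cycle. For $\FO(<,\MOD)$, take $n=10m$, where
$m$ is the least power of $2$ with $m\ge N$, and the permutations of
Lemma~\ref{lem:group}. The minimal DFA $\B_n^+$ can be constructed in
logarithmic space. By Lemmas~\ref{lem:main} and~\ref{lem:dfa}, its language is
$\lang$-definable iff $\TM$ rejects $\x$.
\end{proof}

\begin{remark}
Although this is not part of the theorem, three letters suffice. Code the $j$th
letter of $\B_n^+$ by $0^j1$, and let $\Lg'\subseteq\{0,1,\iota\}^*$ consist of
the codes of words in $\Lg=\Lg(\B_n^+)$ with $\iota$ inserted freely. A minimal
DFA for $\Lg'$ is computable in polynomial time. An $\FO(<)$- or
$\FO(<,\MOD)$-definition of $\Lg$ gives one of $\Lg'$: check the format and
relativise to the positions of $1$. The converse holds because these two
classes of languages are closed under inverse morphisms \citep{Straubing}. The
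case of $\FO(<,\equiv)$ follows by~\eqref{eq:neutral}.
\end{remark}

\section{Definability for 2NFAs in \PSpace}\label{sec:upper}

\begin{theorem}\label{thm:upper}
It can be decided in \PSpace{} whether the language of a given 2NFA is
$\lang$-definable.
\end{theorem}
\begin{proof}
Let $\A$ be a 2NFA with the set of states $Q$, and let $\Lg=\Lg(\A)$. Following
\citet{Shepherdson}, we describe a word $w\ne\varepsilon$ by its
\emph{behaviour} $\bh(w)$, a binary relation on $Q\times\{-1,1\}$. It relates
$(q,d)$ to $(q',d')$ if $\A$, started in state $q$ on the first letter of $w$
(for $d=1$) or on the last one (for $d=-1$), can run inside $w$ and then leave
it in direction $d'$ and state $q'$. Let $\bh(\varepsilon)$ be the identity
relation.

A run on $uv$ splits into runs on $u$ and on $v$ at the moments when it crosses
their border. So $\bh(uv)$ can be computed from $\bh(u)$ and $\bh(v)$ by
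reachability in a graph with $O(|Q|)$ vertices. Thus, behaviours form a monoid
with polynomial-time multiplication, whose elements are strings of $s=4|Q|^2$
bits. Whether $w\in\Lg$ can be read off $\bh(w)$.

Call a relation on $s$-bit strings \emph{easy} if it is decidable in space
polynomial in $|\A|$. Boolean operations and quantification over $s$-bit
strings preserve easiness. By the theorem of \citet{Savitch}, so does
reachability in a graph on such strings, or on pairs of them. The following
relations are therefore easy:
\begin{itemize}
\item `$f$ is a behaviour', since this means that $f$ is reachable from
$\bh(\varepsilon)$ by multiplying by behaviours of letters;
\item `$f=\bh(u)$ and $f'=\bh(v)$ for some words with $|u|=|v|$', by the same
search on pairs;
\item `$f$ and $f'$ represent the same element of $M(\Lg)$', since this means
that, for all behaviours $l$ and $r$, the product $lfr$ is accepting iff $lf'r$
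is.
\end{itemize}
So $|M(\Lg)|\le2^s$, and we can name the elements of $M(\Lg)$ by behaviours,
with easy equality and multiplication. It follows that idempotency, the
relation $g\in G_e$, and the condition in Lemma~\ref{lem:crit}~$(ii)$ are easy.

Finally, $g\in G_e^{(i+1)}$ iff $g$ is reachable from $e$ by multiplying by
commutators of elements of $G_e^{(i)}$. Testing this takes a fixed polynomial
amount of space, plus the space for one membership test in $G_e^{(i)}$ at a
time. Hence $g\in G_e^{(s)}$ is decided by a recursion of depth $s$ with
polynomial space at each level. We now check the condition of
Lemma~\ref{lem:crit} by trying all $e$ and $g$.
\end{proof}

\section{Deciding rewritability of \LTL{} OMQs}\label{sec:omq}

\begin{theorem}\label{thm:omq}
For both Boolean and specific $\LTLbool$ OMQs, $\lang$-rewritability over
$\Xi$-ABoxes is \ExpSpace-complete. It is \ExpSpace-hard even for $\LTLhorn$
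OMAQs.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $\q=(\TO,\varkappa)$. In the Boolean case, let $\Lg$ be the set of
$\Xi$-ABoxes with the answer `yes'. In the specific case, add a marked copy of
each letter of $2^\Xi$, and let $\Lg$ be the set of ABoxes with exactly one
marked position, which is an answer. The OMQ is $\lang$-rewritable iff $\Lg$ is
$\lang$-definable. Indeed, letters and atoms are quantifier-free definable from
each other. Moreover, a rewriting $\rho(x)$ gives the sentence `there is
exactly one marked position, and it satisfies $\rho$', while a sentence
defining $\Lg$ gives a rewriting if we read `$z$ is marked' as $z=x$.

We build an NFA in the manner of \citet{VardiWolper}. Call a model of $\TO$
\emph{admissible} if, in the Boolean case, it makes $\varkappa$ false
everywhere; in the specific case, all models of $\TO$ are admissible. The
\emph{type} of a point is the set of those subformulas of $\q$ and atoms of
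$\Xi$ that are true at it. The states of the NFA are the types occurring in
admissible models, and all of them are initial and accepting. There is an
$a$-transition from $\tau$ to $\tau'$ if these are the types of consecutive
points of an admissible model, $a\subseteq\tau$, and $\varkappa\notin\tau$ in
case $a$ is marked.

Suppose that two admissible models have points of the same type. Joining the
past of the first point to the future of the second preserves all types, by
induction on subformulas, and so gives an admissible model. Hence every run of
the NFA is realised by consecutive points of one admissible model. Thus, the
NFA accepts an ABox iff it has an admissible model in which $\varkappa$ is
false at the marked positions. In the Boolean case, this is the complement of
$\Lg$. In the specific case, we obtain the complement of $\Lg$ by also
accepting all words in which the number of marks is not one.

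The NFA has exponential size. It can be constructed in exponential space, since
\LTL-satisfiability over $(\Z,<)$ is in \PSpace{} \citep{SistlaClarke,AKRZ}. As
$\lang$ is closed under negation, Theorem~\ref{thm:upper} gives the bound.
\end{proof}

For the lower bound, we show that a Horn ontology can simulate any DFA that is
given by a circuit.

\begin{lemma}\label{lem:sim}
Let $\A$ be a DFA over the alphabet $\{0,1\}^k$ whose states lie in
$\{0,1\}^k$, with $c=c_1\dots c_k$ being initial and the only accepting one.
From $c$ and a Boolean circuit for the transition function, one can construct
in polynomial time an $\LTLhorn$ OMAQ $\q$ and a set $\Xi$ such that each of
$\q$ and $\q(x)$ is $\lang$-rewritable over $\Xi$-ABoxes iff $\Lg(\A)$ is
$\lang$-definable.
\end{lemma}
\begin{proof}
Let the circuit have binary gates, inputs $A_1,\dots,A_k$ for the letter and
$S_1,\dots,S_k$ for the state, and outputs $T_1,\dots,T_k$. By conjoining the
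outputs with tautologies, we can assume that there is a path from every input
to every output. For each node $Z$, take atoms $Z^0$ and $Z^1$, and say that
$Z$ \emph{has value $b$} at the points where $Z^b$ holds. Let $\Xi$ consist of
the $A_j^b$ and three more atoms $F^0$, $F^1$ and $E$. The ontology $\TO$ has
the following axioms, for $1\le j\le k$ and $a,b\in\{0,1\}$:
\begin{align}
&F^0\land F^1\to\bot,\qquad A_j^0\land A_j^1\to\bot,\label{ax:clash}\\
&F^1\to S_j^{c_j},\qquad F^0\land\nxt_PT_j^b\to S_j^b,\label{ax:state}\\
&U^a\land V^b\to Z^{f(a,b)},\quad\text{for each gate }Z=f(U,V),\label{ax:gate}\\
&E\land T_1^{c_1}\land\dots\land T_k^{c_k}\to\bot.\label{ax:acc}
\end{align}
Let $\q=(\TO,B)$ for a fresh atom $B$. Over an ABox that is inconsistent with
$\TO$, the answer to $\q$ is `yes' and all positions are answers to $\q(x)$.
Over a consistent one, the answer is `no' and no position is an answer. The
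empty ABox is consistent. So each of $\q$ and $\q(x)$ is $\lang$-rewritable iff
some $\lang$-sentence expresses inconsistency with $\TO$.

Let $\Abox$ be a $\Xi$-ABox that does not violate~\eqref{ax:clash}. Call an
interval $[s,t]$ a \emph{block} if $\Abox$ has $F^1$ at $s$, has $F^0$
throughout $(s,t]$, and gives all the $A_j$ values throughout $[s,t]$. A block
spells a word over $\{0,1\}^k$, and at most one block ends at any $t$.

Consider the least model of $\Abox$, \eqref{ax:state} and~\eqref{ax:gate}. We
claim that the outputs have values at $t$ iff a block ends at $t$, in which
case the values are unique and form the state reached by $\A$ on the word of
the block. This follows by induction on $t$. No node has a value at $t<0$. At
$t\ge0$, axioms~\eqref{ax:state} give the $S_j$ either the state $c$, if $F^1$
holds, or the output at $t-1$ (if any), if $F^0$ holds. Axioms~\eqref{ax:gate}
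then evaluate the circuit, and they reach an output iff all inputs have values.

As $\TO$ is Horn, it follows that a $\Xi$-ABox is inconsistent with $\TO$ iff
\begin{equation}\label{eq:incons}
\parbox{0.86\textwidth}{it violates~\eqref{ax:clash}, or it has a block that
ends at a point with $E$ and spells a word in $\Lg(\A)$.}
\end{equation}
Suppose that an $\lang$-sentence $\varphi$ defines $\Lg(\A)$. To
express~\eqref{eq:incons} in $\lang$, we quantify over the endpoints $s,t$ of
the block and relativise $\varphi$ to $[s,t]$. In doing so, we replace a letter
predicate $a(z)$ by $\bigwedge_jA_j^{a_j}(z)$, and $z\equiv0\pmod m$ by
$z\equiv s\pmod m$, which is expressible in $\FO(<,\equiv)$.

Conversely, suppose that an $\lang$-sentence expresses~\eqref{eq:incons}.
Replace in it $A_j^b(z)$ by $\bigvee_{a:\,a_j=b}a(z)$, $F^1(z)$ by `$z$ is
first', $F^0(z)$ by `$z$ is not first', and $E(z)$ by `$z$ is last'. The result
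defines $\Lg(\A)$ on nonempty words, and the empty word can be treated
separately.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:omq}]
Let $\TM$ decide an \ExpSpace-complete problem, with $N=2^{P(|\x|)}$ for a
polynomial $P$. For $\FO(<,\MOD)$, let $\B=\B_{10N}$, built with the
permutations of Lemma~\ref{lem:group}.

For the other two logics, rather than look for one prime, we use all of them.
Let $\B$ be the disjoint union of the $\B_p$, for the primes $p\in[N,2N]$, with
disjoint alphabets and each letter undefined outside its own component. A word
with letters from two components is nowhere defined. So the nontrivial groups
in $M(\B)$ are exactly those in the $M(\B_p)$.

In all cases, by Lemmas~\ref{lem:main} and~\ref{lem:dfa}, $\Lg(\B^+)$ is
$\lang$-definable iff $\TM$ rejects $\x$. The states and letters of $\B^+$ are
tuples of boundedly many numbers of magnitude $O(N)$. So they have codes in
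$\{0,1\}^k$, for some $k$ polynomial in $|\x|$. We let the strings that code no
letter act as $\iota$, which changes neither the syntactic monoid nor,
by~\eqref{eq:neutral}, definability. Codes can be recognised, and transitions
computed, in time polynomial in $|\x|$, because primality is decidable in
polynomial time \citep{AKS}. Hence a circuit for the transition function of
$\B^+$ can be constructed in polynomial time, and Lemma~\ref{lem:sim} completes
the reduction.
\end{proof}

\section{Conclusions}

All the lower bounds above come from Lemma~\ref{lem:main}, which uses just two
properties of badness: the trivial group is not bad, and a group with a bad
homomorphic image is bad. The reduction therefore applies to any other such
notion for which suitable permutations of sufficiently large degree can be
constructed efficiently. The upper bounds need only short names for the
elements of the syntactic monoid, with equality and multiplication computable
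in polynomial space. It would be interesting to know whether a variant of this
approach settles $\FO(<,\MOD)$-rewritability of positive OMQs with linear Horn
ontologies, which \citet{KRSZ22} left open.

\end{document}
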